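\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\P{{\mathbb P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\capa}{cap}
\def\eps{\varepsilon}

\begin{document}

\title{\bf Poles and Zeros of Pad\'e Approximants\\ to Random Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Froissart observed numerically in 1969 that noise in the coefficients of a power series makes the poles and zeros of its diagonal Pad\'e approximants line up in pairs along the unit circle. We prove this for every non-degenerate i.i.d.\ noise with a finite logarithmic moment, including discrete noise, and show that the moment condition is necessary. The pole and zero counting measures converge almost surely to normalized arclength along every ray of finite positive slope in the Pad\'e table. The approximants themselves converge in capacity in the unit disk, at an exact geometric rate. The distance within a typical pair tends to zero, but not exponentially fast, contrary to a conjecture of Bessis and Perotti. We also obtain discrepancy bounds of power type. A deterministic signal may be present, and the coefficients may be dependent.
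\end{abstract}

\section{Introduction}

Let $f$ be a formal power series. For any $m,n\ge0$ there are polynomials $P$ and $Q\not\equiv0$ with
\begin{align}\label{1.1}
\deg P\le m,\qquad \deg Q\le n,\qquad Qf-P=O(z^{m+n+1}).
\end{align}
The quotient $\pi_{m,n}=P/Q$ does not depend on the choice of solution, and is called the Pad\'e approximant of type $(m,n)$, see \cite{BG}. For $m,n\ge1$ we introduce the counting measures
\[
\nu_{m,n}=\frac1n\sum_{\pi_{m,n}(\zeta)=\infty}\delta_\zeta,
\qquad
\tau_{m,n}=\frac1m\sum_{\pi_{m,n}(\zeta)=0}\delta_\zeta .
\]
The sums run over $\zeta\in\C$ with multiplicities, after common factors have been cancelled, and $\tau_{m,n}=0$ if $\pi_{m,n}\equiv0$. We write $\D$ for the unit disk, $\T$ for its boundary, and $\mu_\T$ for normalized arclength on $\T$.

Suppose that $f(z)=\sum A_iz^i$ has non-degenerate i.i.d.\ coefficients. The approximants $\pi_{m,0}$ are then the Kac polynomials. By a theorem of Ibragimov and Zaporozhets \cite{IZ}, their zeros have the almost sure limit distribution $\mu_\T$ exactly when $\E[\log^+|A_0|]<\infty$. Froissart \cite{Fr} experimented with the diagonal approximants $\pi_{n,n}$ of a rational function perturbed by noise. He found that a few poles track those of the function, while the others pair up with zeros and spread along $\T$. These pairs are known as \emph{Froissart doublets}. They are the basis of Pad\'e methods for separating a signal from noise \cite{BP,PW}.

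Several parts of this picture have been studied. Gilewicz and Pindor \cite{GP} analyzed approximants of fixed order as the noise amplitude tends to zero. Barone \cite{Ba1,Ba2} studied the mean density of the poles, and its concentration on $\T$, for complex Gaussian and spherically distributed noise. The work closest to ours is that of Dostoglou and Valettas \cite{DV}. They consider independent coefficients with a finite first moment and small ball probabilities $O(\eps)$, as well as log-concave coefficient vectors. They prove that the zeros of $\pi_{m,n}$ cluster uniformly at $\T$ when $n$ is small compared with $m$, and they describe the poles when $m$ is fixed. To our knowledge, almost sure equidistribution on the diagonal has remained open even for Gaussian noise. We prove it under the condition of Ibragimov and Zaporozhets, which again turns out to be necessary.

Our starting point is the method of Pritsker \cite{Pr}, which builds on the deterministic theorems of Erd\H{o}s and Tur\'an \cite{ET} and of Blatt, Saff and Simkani \cite{BSS}. To prove equidistribution, it suffices to show that a polynomial is not exponentially smaller than its norm at one point on each side of $\T$. In \cite{Pr} the required lower bounds come from the Borel--Cantelli lemma and from conditioning on all coefficients but one. The method does not need the coefficients of the polynomial to be independent, and this makes it suitable for $P$ and $Q$.

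The difficulty is that the extreme coefficients of $P$ and $Q$ are given by Toeplitz determinants, which can vanish when the noise is discrete. We do not estimate these determinants. We show instead that $f$ has no rational approximation, even an inexact one, with order of contact substantially higher than in \eqref{1.1}. This is Lemma \ref{lem4.3}, the main new ingredient. It is proved by conditioning on all coefficients of $f$ outside a short block.

Section 2 contains the almost sure limit theorems, and Section 3 gives rates of convergence. The proofs are collected in Section 4.

\section{Asymptotic Equidistribution of Poles and Zeros}

Throughout the paper,
\begin{align}\label{2.1}
f(z)=g(z)+\sum_{i=0}^\infty A_iz^i,
\end{align}
where the $A_i$ are complex random variables and $g$ is a fixed rational function, possibly zero, whose finite poles lie in $\D\setminus\{0\}$.

\medskip
\textbf{Assumption 1} Almost surely, $\limsup_{i\to\infty}|A_i|^{1/i}\le1$.

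\medskip
\textbf{Assumption 2} There are $\delta>0$ and $\theta\in(0,1)$ such that, for every $i$, the conditional distribution of $A_i$ given the other coefficients satisfies
\begin{align}\label{2.2}
\sup_{w\in\C}\P\left(|A_i-w|\le\delta \mid A_h,\ h\ne i\right)\le\theta\quad\mbox{a.s.}
\end{align}

For i.i.d.\ coefficients, Assumption 1 is equivalent to $\E[\log^+|A_0|]<\infty$, and Assumption 2 says only that $A_0$ is not a constant. Both assumptions survive the addition of a deterministic sequence of subexponential growth. Hence \eqref{2.1} covers any signal that is meromorphic in $\D$ with finitely many poles, none at the origin, plus i.i.d.\ noise of this kind with any positive amplitude.

A condition on the joint distribution is needed. If all $A_i$ equal one nonzero random variable $\xi$, the zeros of the partial sums are equidistributed, as noted in \cite{Pr}. But the series equals $\xi/(1-z)$, and its approximants $\pi_{n,n}$ have only one pole.

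We call a sequence of types $(m,n)$ \emph{balanced} if $n\to\infty$ and $m/n$ stays in a compact subset of $(0,\infty)$.

\begin{theorem}\label{thm2.1}
Under Assumptions 1 and 2, the following holds with probability one. Along every balanced sequence, both $\nu_{m,n}$ and $\tau_{m,n}$ converge weakly to $\mu_\T$.
\end{theorem}

For i.i.d.\ coefficients this result is best possible.

\begin{theorem}\label{thm2.2}
Let $g=0$, and let the $A_i$ be i.i.d.\ and not almost surely constant. The following are equivalent:\\
\textup{(i)} $\E[\log^+|A_0|]<\infty$;\\
\textup{(ii)} $\nu_{n,n}\to\mu_\T$ weakly, almost surely;\\
\textup{(iii)} $\tau_{n,n}\to\mu_\T$ weakly, almost surely.\\
If \textup{(i)} fails, then almost surely there are infinitely many $n$ for which $\pi_{n,n}$ has no poles in $|z|\le2$ and has $n$ zeros in $|z|<1/2$.
\end{theorem}

The classical convergence theorems for diagonal approximants concern functions whose singularities form a set of logarithmic capacity zero, see Pommerenke \cite{Po} and Stahl \cite{St}. They do not apply to a series with a natural boundary on $\T$, and analyticity in a disk does not by itself imply convergence in capacity \cite{Lu}. For random series we obtain convergence together with its exact rate.

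\begin{theorem}\label{thm2.3}
Under Assumptions 1 and 2, the following holds with probability one. Along every balanced sequence, and for all $\rho<1$ and $\eps>0$,
\[
\capa\left\{z:\ |z|\le\rho,\ \left|\,|f(z)-\pi_{m,n}(z)|^{1/(m+n)}-|z|\,\right|\ge\eps\right\}\to0 .
\]
\end{theorem}

We now turn to the doublets. A \emph{pairing} for $\pi_{m,n}$ is a family of pairs $(\zeta,\zeta')$, each consisting of a pole and a zero, in which no point is used more often than its multiplicity. The \emph{length} of a pair is $|\zeta-\zeta'|$. Bessis and Perotti \cite{BP} conjectured that the mean length of the doublets decreases exponentially with the number of coefficients used. Perotti and Wojtylak \cite{PW} later pointed out that the rate of decrease was still unknown.

\begin{theorem}\label{thm2.4}
Under Assumptions 1 and 2, the following holds with probability one along every sequence with $n\to\infty$ and $m/n\to1$.\\
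\textup{(i)} There are pairings with $n-o(n)$ pairs whose largest length tends to zero.\\
\textup{(ii)} For each $\eps>0$, the number of pairs of length at most $e^{-\eps n}$ is $o(n)$, uniformly over all pairings.
\end{theorem}

Thus the doublets exist, but their mean length is not exponentially small, however they are matched. The papers \cite{BP,PW} use the variable $1/z$. This makes no difference, since all but $o(n)$ of the poles and zeros lie near $\T$.

\section{Expected Number of Poles and Zeros}

To obtain rates, we replace Assumption 1 by the stronger requirement that
\begin{align}\label{3.1}
\sup_{i\ge0}\,(i+1)^{-p}\,\E[|A_i|^t]<\infty\quad\mbox{for some }t>0\mbox{ and }p\ge0 .
\end{align}
As in \cite{Pr}, discrepancy is measured on the sets
\[
\cA_r(\alpha,\beta)=\{z:\ r<|z|<1/r,\ \alpha\le\arg z<\beta\},\qquad 0<r<1,\quad 0\le\alpha<\beta\le2\pi .
\]
Put
\[
\eps_{m,n}=\frac{(m+n)^{2/3}\log(m+n)}{\min(m,n)} .
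\]
The constants in this section depend only on $g$ and on the constants in \eqref{2.2} and \eqref{3.1}, unless stated otherwise.

\begin{theorem}\label{thm3.1}
Suppose that Assumption 2 and \eqref{3.1} hold, and let $m,n\ge1$. Outside an event of probability at most $C\exp(-c\log^2(m+n))$, each of the measures $\sigma=\nu_{m,n}$ and $\sigma=\tau_{m,n}$ satisfies
\begin{align}\label{3.2}
1-\sigma(\cA_r(0,2\pi))\le\frac{C\eps_{m,n}}{1-r},
\qquad
\left|\sigma(\cA_r(\alpha,\beta))-\frac{\beta-\alpha}{2\pi}\right|\le C\sqrt{\eps_{m,n}}+\frac{C\eps_{m,n}}{1-r}
\end{align}
for all $r,\alpha,\beta$. Almost surely, these bounds hold for all but finitely many $(m,n)$.
\end{theorem}

In particular, under \eqref{3.1} equidistribution extends to every sequence with $\eps_{m,n}\to0$. On the diagonal we have the following consequence.

\begin{corollary}\label{cor3.2}
Under the assumptions of Theorem \ref{thm3.1}, for fixed $r\in(0,1)$,
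\[
\E\left[\left|\nu_{n,n}(\cA_r(\alpha,\beta))-\frac{\beta-\alpha}{2\pi}\right|\right]=O\left(n^{-1/6}\sqrt{\log n}\right),
\]
and the expected number of poles of $\pi_{n,n}$ outside $r<|z|<1/r$ is $O(n^{2/3}\log n)$. The implied constants may depend on $r$. The same bounds hold for the zeros.
\end{corollary}

Theorem \ref{thm2.4} also has a quantitative form.

\begin{theorem}\label{thm3.3}
Under the assumptions of Theorem \ref{thm3.1}, the following holds almost surely for all large $n$ and $|m-n|\le1$.\\
\textup{(i)} There is a pairing with at least $n-Cn^{5/6}\sqrt{\log n}$ pairs, each of length at most $Cn^{-1/6}\sqrt{\log n}$.\\
\textup{(ii)} Every pairing has at most $Cn/\log n$ pairs of length less than $\exp(-Cn^{2/3}\log^2n)$.
\end{theorem}

We do not claim that the exponents in this section are sharp.

\section{Proofs}

We write $[H]_i$ for the coefficient of $z^i$ in a series $H$. Let $K=\{z:|z|\le1/2\}$, and let $\|H\|$ and $\|H\|_K$ be the maxima of $|H|$ on $\T$ and on $K$. The letters $c$ and $C$ denote positive constants that may change from line to line.

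Let $D$ be the denominator of $g$, normalized by $D(0)=1$, and let $d=\deg D$. We work with the series
\[
F=Df,
\]
whose coefficients satisfy $|[F]_i|\le C(1+\max_{h\le i}|A_h|)$. Under Assumption 1 it is almost surely analytic in $\D$, and we discard the exceptional event. When $g=0$, we have $D=1$, $d=0$ and $F=f$.

\subsection{Proofs for Section 2}

We begin with two deterministic lemmas of a standard kind. The potential theory used here can be found in \cite{Ra}.

\begin{lemma}\label{lem4.1}
Let $1/2\le\rho<\rho'\le1$, and let $h\not\equiv0$ be analytic with $|h|\le1$ in $|z|<\rho'$. If $E\subset\{|z|\le\rho\}$ is a compact set of positive capacity with equilibrium measure $\mu_E$, then
\[
\int\log\frac1{|h|}\,d\mu_E\le C(\rho,\rho')\,\log\frac3{\capa E}\,\log\frac1{\|h\|_K}.
\]
\end{lemma}

\begin{proof}
Choose $z_0\in K$ with $|h(z_0)|=\|h\|_K$, and let $G$ be the Green function of $|z|<\rho'$. The Riesz decomposition gives $\log(1/|h|)=v+\sum_\zeta G(\cdot,\zeta)$, where $v\ge0$ is harmonic and $\zeta$ runs over the zeros of $h$. For $|z|\le\rho$, Harnack's inequality gives $v(z)\le Cv(z_0)$. We also have
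\[
G(z,\zeta)\le C\,G(z_0,\zeta)\log\frac3{|z-\zeta|}.
\]
For $|\zeta|>(\rho+\rho')/2$ this is again Harnack's inequality. For the other $\zeta$ it follows from $G(z_0,\zeta)\ge c$ and $G(z,\zeta)\le\log(2/|z-\zeta|)$. It remains to integrate, using Frostman's bound $\int\log(1/|z-\zeta|)\,d\mu_E(z)\le\log(1/\capa E)$.
\end{proof}

The Erd\H{o}s--Tur\'an theorem \cite{ET,Ga} will be used in the following form. If $H$ is monic of degree $n$ with all zeros on $\T$, then the number of zeros with argument in $[\alpha,\beta)$ differs from $n(\beta-\alpha)/2\pi$ by at most $C\sqrt{n\log\|H\|}$, where $C$ is absolute.

\begin{lemma}\label{lem4.2}
Let $H\not\equiv0$ have degree at most $n$, and let $H^*(z)=z^nH(1/z)$. Suppose that
\[
\min(\|H\|_K,\|H^*\|_K)\ge e^{-\Lambda}\|H\| .
\]
List the zeros of $H$ as $\zeta_1,\dots,\zeta_n$, placing $n-\deg H$ of them at $\infty$. Put $\rho_s=\min(|\zeta_s|,1/|\zeta_s|)$ and $\varphi_s=\arg\zeta_s\in[0,2\pi)$, with $\arg0=\arg\infty=0$. Then
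\begin{align}\label{4.1}
\sum_{s=1}^n(1-\rho_s)\le12\Lambda,
\qquad
\left|\#\{s:\alpha\le\varphi_s<\beta\}-n\frac{\beta-\alpha}{2\pi}\right|\le C\sqrt{n\Lambda}.
\end{align}
\end{lemma}

\begin{proof}
Normalize $\|H\|=1$, and apply the Poisson--Jensen formula in $\D$ at a point $z_0\in K$ where $|H(z_0)|\ge e^{-\Lambda}$. The Poisson kernel at $z_0$ is at least $1/3$, and the Green function of $\D$ satisfies
\[
G(z_0,\zeta)\ge\frac{(1-|z_0|^2)(1-|\zeta|^2)}{2|1-\bar\zeta z_0|^2}\ge\frac{1-|\zeta|}6 .
\]
Hence
\[
\frac16\sum_{|\zeta_s|<1}(1-\rho_s)+\frac13\int\log\frac1{|H|}\,d\mu_\T\le\Lambda .
\]
Together with the same inequality for $H^*$, this proves the first bound. It also shows that $\mathcal M=\exp\int\log|H|\,d\mu_\T\ge e^{-3\Lambda}$.

We now use Schur's device of projecting the zeros to $\T$. For $z\in\T$ we have $|H(z)|=\mathcal M\prod_s|z-\rho_se^{i\varphi_s}|$ and
\[
|z-\rho_se^{i\varphi_s}|^2=(1-\rho_s)^2+\rho_s|z-e^{i\varphi_s}|^2\ge\left(\frac{1+\rho_s}2\right)^2|z-e^{i\varphi_s}|^2 .
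\]
Since $2/(1+\rho_s)\le e^{1-\rho_s}$, the polynomial $\prod_s(z-e^{i\varphi_s})$ has norm at most $e^{15\Lambda}$. The Erd\H{o}s--Tur\'an theorem gives the second bound.
\end{proof}

We come to the main estimate. Let $N$ and $k$ be integers with
\begin{align}\label{4.2}
N^{2/3}\log N\le k\le N,\qquad\mbox{and put}\qquad\lambda=k^3/N^2,\quad M=e^{\lambda/100}.
\end{align}
Then $\log^3N\le\lambda\le k$, so every fixed power of $N$ is $e^{o(\lambda)}$. We say that $F$ is \emph{$(N,k)$-regular} if
\begin{align}\label{4.3}
|[F]_i|\le M,\qquad 0\le i\le2N,
\end{align}
and if, for all integers $a,b\ge0$ with $a+b\le N$ and all polynomials $X$ of degree at most $b$,
\begin{align}\label{4.4}
\max_{a<i\le a+b+k}|[XF]_i|\ge e^{-13k}\|X\| .
\end{align}

\begin{lemma}\label{lem4.3}
Suppose that Assumption 2 holds. For all large $N$ and all $k$ as in \eqref{4.2}, the probability that $F$ satisfies \eqref{4.3} but is not $(N,k)$-regular is at most $\exp(-c\lambda/\log N)$.
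\end{lemma}

The proof combines two classical devices. One is the cross multiplication that proves uniqueness of Pad\'e approximants. The other is the choice of a central index by comparison with a convex weight, as in Wiman--Valiron theory \cite{Ha}. The central index takes the place of the lowest nonzero coefficient of $X$, which may be too small to use.

\begin{proof}[Proof of Lemma \ref{lem4.3}]
Fix $a$ and $b$, and put $T=a+b+k\le2N$ and $\gamma=k/N^2$. Only the coefficients of order at most $2N$ matter, so in this proof we replace $F$ by its Taylor polynomial of degree $2N$.

\emph{Step 1: division into classes.}
Suppose that \eqref{4.3} holds and that $X_0$ violates \eqref{4.4}. Then $X_0\not\equiv0$. Let $j\in\{0,\dots,b\}$ be an index $i$ that maximizes $|[X_0]_i|\exp(\gamma(2N-i)^2)$, and put
\[
r=\exp(-2\gamma(2N-j)),\qquad\mbox{so that}\qquad e^{-4k/N}\le r\le e^{-2k/N}.
\]
Multiply $X_0$ by a constant so that $X(w)=X_0(rw)$ has $[X]_j=1$. The identity
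\[
(2N-i)^2-(2N-j)^2=-2(2N-j)(i-j)+(i-j)^2
\]
and the choice of $j$ give
\begin{align}\label{4.5}
|[X]_i|\le e^{-\gamma(i-j)^2},\qquad 0\le i\le b .
\end{align}
In particular, $\|X_0\|\le(N+1)r^{-N}\le(N+1)e^{4k}$. With $F_r(w)=F(rw)$, the failure of \eqref{4.4} therefore implies
\begin{align}\label{4.6}
|[XF_r]_i|\le(N+1)e^{-9k},\qquad a<i\le T .
\end{align}
Divide $\T$ into $16N$ equal closed arcs, and let $\Gamma$ be an arc on which $|X|$ attains the value $\|X\|\ge1$. Bernstein's inequality $\|X'\|\le N\|X\|$ shows that
\begin{align}\label{4.7}
|X|\ge1/2\quad\mbox{on }\Gamma .
\end{align}

Let $\cB=\cB(a,b,j,\Gamma)$ be the set of all polynomials $F$ of degree at most $2N$ that satisfy \eqref{4.3}, and for which some $X$ of degree at most $b$ satisfies \eqref{4.5}--\eqref{4.7}. Note that $r$ is determined by $j$. Each class $\cB$ is a nonrandom compact set. There are at most $16(N+1)^4$ classes, and they cover the event in the lemma.

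\emph{Step 2: comparison of two members of a class.}
Fix a class $\cB$, and put
\[
s_0=a+b+\lfloor k/2\rfloor-2j,\qquad s=\max(s_0,0),\qquad L=\left\lfloor\frac{\lambda}{100\log N}\right\rfloor\le\frac k{10}.
\]
Suppose that $F,\tilde F\in\cB$ and that $F-\tilde F=z^sB(z)$, where $\deg B<L$. We claim that $B_r(w)=B(rw)$ satisfies
\begin{align}\label{4.8}
|B_r|\le e^{-\lambda/25}\quad\mbox{on }\Gamma .
\end{align}
Let $X$ and $\tilde X$ be polynomials as in the definition of $\cB$ for $F$ and $\tilde F$.

Suppose first that $s_0\ge0$. Write
\[
XF_r=U+W+O(w^{T+1}),\qquad\tilde X\tilde F_r=\tilde U+\tilde W+O(w^{T+1}),
\]
where $U,\tilde U$ have degree at most $a$, and $W,\tilde W$ consist of the terms estimated in \eqref{4.6}. Then
\[
r^sw^sX\tilde XB_r=(\tilde XU-X\tilde U)+(\tilde XW-X\tilde W)+O(w^{T+1}).
\]
The first bracket has degree at most $a+b$, and $r^{-s}\le e^{8k}$. Consequently,
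\[
|[X\tilde XB_r]_i|\le2(N+1)^2e^{-k}\qquad\mbox{if }a+b<i+s\le T .
\]
By the choice of $s$, every other index $i$ satisfies $|i-2j|\ge\lfloor k/2\rfloor$. Hence $|i-h-2j|\ge k/3$ for $0\le h<L$. From \eqref{4.5} we get
\[
|[X\tilde X]_l|\le(N+1)e^{-\gamma(l-2j)^2/2}\qquad\mbox{for all }l,
\]
and the coefficients of $B_r$ are at most $2M$ in modulus. For these other indices it follows that
\[
|[X\tilde XB_r]_i|\le2(N+1)^2Me^{-\lambda/18}.
\]
Summing over $i$ gives $\|X\tilde XB_r\|\le CN^3Me^{-\lambda/18}$. Now \eqref{4.8} follows from \eqref{4.7}, since $1/18-1/100>1/25$.

Suppose next that $s_0<0$. Then $s=0$, and $j\le b$ forces $j>a+k/2$. We estimate every coefficient of $XF_r$. For $i\le a$, only coefficients of $X$ of order at most $a$ contribute, so \eqref{4.5} gives
\[
|[XF_r]_i|\le(N+1)Me^{-\lambda/4}.
\]
For $a<i\le T$ we have \eqref{4.6}. For $i>T$, only coefficients of $F_r$ of order greater than $k$ contribute, so
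\[
|[XF_r]_i|\le(N+1)Mr^k\le(N+1)Me^{-2\lambda}.
\]
By \eqref{4.7}, we obtain $|F_r|\le CN^2Me^{-\lambda/4}$ on $\Gamma$. The same bound holds for $\tilde F_r$, and \eqref{4.8} follows in this case too.

We now recover $B_r$ by Lagrange interpolation at $L$ equally spaced points of $\Gamma$. Their mutual distances are at least $1/(4N^2)$, so each fundamental polynomial has norm at most $(8N^2)^L$. Since $r\ge e^{-4}$, we conclude that for large $N$
\begin{align}\label{4.9}
\max_i|[B]_i|\le e^{4L}L(8N^2)^Le^{-\lambda/25}\le N^{3L}e^{-\lambda/25}\le e^{-\lambda/100}.
\end{align}

\emph{Step 3: the probability of a class.}
Let $I=\{s,\dots,s+L-d-1\}$, and let $\cG$ be the $\sigma$-algebra generated by the $A_i$ with $i\notin I$. Let $(\tilde A_i)$ be a copy of $(A_i)$ that agrees with it outside $I$ and is conditionally independent of it given $\cG$. Let $\tilde F$ be the corresponding polynomial. Since $s+L\le2N$, we have
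\[
F-\tilde F=D(z)\sum_{i\in I}(A_i-\tilde A_i)z^i=z^sB(z),\qquad\deg B<L .
\]
The Taylor coefficients of $1/D$ grow at most exponentially. If $F,\tilde F\in\cB$, then \eqref{4.9} therefore gives $|A_i-\tilde A_i|\le C^Le^{-\lambda/100}\le\delta$ for all $i\in I$, once $N$ is large. Hence
\begin{align*}
\P(F\in\cB)^2&\le\E\left[\P(F\in\cB\mid\cG)^2\right]=\P(F\in\cB,\ \tilde F\in\cB)\\
&\le\P\left(|A_i-\tilde A_i|\le\delta\mbox{ for all }i\in I\right)\le\theta^{L-d}.
\end{align*}
For the last inequality, remove the conditions one at a time by \eqref{2.2}. This is legitimate because further conditioning on $(\tilde A_h)$ does not change the conditional law of $A_i$ given $(A_h)_{h\ne i}$.

The sum over all classes is at most $16(N+1)^4\theta^{(L-d)/2}$. This proves the lemma, because $\lambda/\log N\ge\log^2N$.
\end{proof}

We next apply regularity to the approximants. A common factor of $P$ and $Q$ that does not vanish at the origin can be cancelled without affecting \eqref{1.1}. We may thus choose $P$ and $Q$ with no common zero except possibly $0$, and with $\|Q\|=1$. In $\C\setminus\{0\}$, the zeros of $Q$ and $P$ are then exactly the poles and zeros of $\pi_{m,n}$. Put $Q^*(z)=z^nQ(1/z)$, $P^*(z)=z^mP(1/z)$ and $V=DP$, and define $R$ by
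\begin{align}\label{4.10}
QF-V=z^{m+n+1}R .
\end{align}
From now on, $N=m+n+d$.

\begin{lemma}\label{lem4.4}
There are $c_0,C>0$, depending only on $D$, with the following property. If $N$ is large, $F$ is $(N,k)$-regular and $k\le c_0\min(m,n)$, then $\|V\|\le e^k$, $\|P\|\le e^{Ck}$, and
\begin{align}\label{4.11}
\min\left(\|Q\|_K,\ \|Q^*\|_K,\ \|P\|_K,\ \|P^*\|_K,\ \|R\|_K\right)\ge e^{-Ck}.
\end{align}
\end{lemma}

\begin{proof}
We may assume that $d\le k$ and $2k\le\min(m,n)$. By \eqref{4.10},
\[
[QF]_i=[V]_i\quad(i\le m+n),\qquad[QF]_i=0\quad(m+d<i\le m+n).
\]
Thus $\|V\|\le(N+1)^2M\le e^k$. The bound for $\|P\|$ follows because $D$ has no zeros on $\T$. By Cauchy's estimate, $\|H\|_K\ge e^{-17k}$ whenever one of the first $2k$ coefficients of $H$ has modulus at least $e^{-15k}$. This gives four of the five lower bounds.

\emph{The bound for $Q^*$.} Suppose that $|[Q]_i|<e^{-15k}$ for all $i>n-2k$. Deleting these terms from $Q$ leaves a polynomial $X$ with $\deg X\le n-2k$ and $\|X\|\ge1/2$, such that
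\[
|[XF]_i|\le2kMe^{-15k}<e^{-13k}/2,\qquad m+d<i\le m+n .
\]
This contradicts \eqref{4.4} with $(a,b)=(m+d,n-2k)$.

\emph{The bound for $Q$.} Suppose that $|[Q]_i|<e^{-15k}$ for all $i<2k$. Deleting these terms leaves $z^{2k}X$, where $\deg X\le n-2k$ and $\|X\|\ge1/2$. The same estimate for $[XF]_i$ now holds for $m+d-2k<i\le m+n-2k$. This contradicts \eqref{4.4} with $(a,b)=(m+d-2k,n-2k)$.

\emph{The bound for $P^*$.} Apply \eqref{4.4} with $X=Q$ and $(a,b)=(m-k,n)$. It gives $|[V]_i|\ge e^{-13k}$ for some $i$ with $m-k<i\le m+d$. This is one of the first $2k$ coefficients of $z^{m+d}V(1/z)=z^dD(1/z)P^*(z)$, and the factor $z^dD(1/z)$ is bounded on $K$.

\emph{The bound for $R$.} Apply \eqref{4.4} with $X=Q$ and $(a,b)=(m+d,n)$. It gives $|[R]_i|\ge e^{-13k}$ for some $i<k+d$.

\emph{The bound for $P$.} Let $\Phi$ be the Taylor polynomial of $F$ of degree $m+n$. Then $\|\Phi\|\le e^k$, and \eqref{4.4} with $X=1$ and $a=b=0$ gives $\|\Phi\|_K\ge e^{-14k}$. Apply Lemma \ref{lem4.1} with $E=K$ to $Q$ and to $e^{-k}\Phi$, and add the two inequalities. We obtain $\|Q\Phi\|_K\ge e^{-C_1k}$ with an absolute constant $C_1$. The polynomial $Q\Phi-V$ has norm at most $2e^k$ and vanishes to order $m+n+1$ at the origin. By the Schwarz lemma, $\|Q\Phi-V\|_K\le2^{-m-n}e^k$. If $c_0$ is small, it follows that $\|V\|_K\ge e^{-C_1k}/2$. Since $V=DP$, the proof is complete.
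\end{proof}

Under the hypotheses of Lemma \ref{lem4.4}, Lemma \ref{lem4.2} applies to both $Q$ and $P$ with $\Lambda=Ck$. A zero outside the annulus $r<|z|<1/r$ contributes at least $1-r$ to the sum in \eqref{4.1}. With $\kappa=k/\min(m,n)$, we therefore have for $\sigma=\nu_{m,n}$ and $\sigma=\tau_{m,n}$ that
\begin{align}\label{4.12}
1-\sigma(\cA_r(0,2\pi))\le\frac{C\kappa}{1-r},
\qquad
\left|\sigma(\cA_r(\alpha,\beta))-\frac{\beta-\alpha}{2\pi}\right|\le C\sqrt\kappa+\frac{C\kappa}{1-r}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Fix a rational $\eta\in(0,1)$ and take $k=\lceil\eta N\rceil$, so that $\lambda\ge\eta^3N$. By Assumption 1, almost surely \eqref{4.3} holds for all large $N$. Lemma \ref{lem4.3} and the Borel--Cantelli lemma show that the following event has probability one:
\begin{align}\label{4.13}
\mbox{for every rational }\eta\in(0,1),\ F\mbox{ is }(N,\lceil\eta N\rceil)\mbox{-regular for all large }N.
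\end{align}
On this event, consider any balanced sequence. For small $\eta$ and large $N$, Lemma \ref{lem4.4} applies and $\kappa\le C'\eta$, where $C'$ depends only on the sequence. Let $N\to\infty$ and then $\eta\to0$ in \eqref{4.12}. We obtain $\sigma(\cA_r(\alpha,\beta))\to(\beta-\alpha)/2\pi$ for all $r,\alpha,\beta$. Since $\sigma(\C)\le1$, weak convergence to $\mu_\T$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
By Theorem \ref{thm2.1}, (i) implies (ii) and (iii). It remains to prove the last assertion. Put $Y_i=\log^+|A_i|$ and suppose that $\E[Y_0]=\infty$. We first show that almost surely there are infinitely many $n$ with
\begin{align}\label{4.14}
Y_n\ge Y_i+n\log100\qquad\mbox{for all }i\le2n,\ i\ne n .
\end{align}
Let $\Psi(x)=\P(Y_0>x)$, and for $l\ge1$ define
\[
u_l=\min\{x\ge0:\Psi(x)\le2^{-l}\},\qquad v_l=u_l+10\cdot2^l,\qquad p_l=2^l\Psi(v_l).
\]
Then $\sum p_l=\infty$. Indeed, otherwise $\Psi(v_l)\le2^{-l-1}$ for large $l$, so that $u_{l+1}\le u_l+10\cdot2^l$ and $v_l\le C2^l$. This would give $\sum2^l\Psi(C2^l)<\infty$, contrary to $\E[Y_0]=\infty$.

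Let $\cE_l$ be the event that $Y_n>v_l$ for some $n\in[2^l,2^{l+1})$, while $Y_i\le u_l$ for all other $i<2^{l+2}$. On $\cE_l$, this $n$ satisfies \eqref{4.14}. By independence,
\[
\P(\cE_l)\ge p_l(1-2^{-l})^{2^{l+2}}\ge cp_l,\qquad\P(\cE_l\cap\cE_{l'})\le p_lp_{l'}\quad(l\ne l').
\]
The Kochen--Stone lemma \cite{KS} states that events with $\sum\P(\cE_l)=\infty$ and $\P(\cE_l\cap\cE_{l'})\le C\P(\cE_l)\P(\cE_{l'})$ for $l\ne l'$ occur infinitely often with positive probability. The event that \eqref{4.14} holds for infinitely many $n$ is invariant under finite permutations of the coefficients. By the Hewitt--Savage law, it has probability one.

Now let $n\ge1$ satisfy \eqref{4.14}, so that $A_n\neq0$ and $|A_i|\le100^{-n}|A_n|$ for the other $i\le2n$. Take a solution of \eqref{1.1} with $m=n$, and normalize $Q=\sum q_jz^j$ by $\max|q_j|=1$. The equations
\[
q_iA_n=-\sum_{j\ne i}q_jA_{n+i-j},\qquad1\le i\le n,
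\]
give $|q_i|\le n100^{-n}$ for $i\ge1$. Hence $|q_0|=1$, and $Q$ has no zeros in $|z|\le2$. Since $[P]_i=\sum_{j\le i}q_jA_{i-j}$, we also have $|[P]_n|\ge|A_n|/2$ and $|[P]_i|\le n100^{-n}|A_n|$ for $i<n$. By Rouch\'e's theorem, $P$ has $n$ zeros in $|z|<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.3}]
We work on the event \eqref{4.13}, along a balanced sequence. Fix $1/2\le\rho<\rho'<1$. For every $\eta>0$ we have $|[F]_i|\le C_\eta e^{\eta i}$ with a finite random constant $C_\eta$. By \eqref{4.10}, it follows that $|[R]_i|\le(n+1)C_\eta e^{\eta(N+1+i)}$. Thus $|R|\le e^{o(N)}$ in $|z|\le\rho'$. Combining this with \eqref{4.11} for $k=\lceil\eta N\rceil$ and arbitrarily small $\eta$, we find numbers $\omega=o(N)$ such that
\[
\sup_{|z|\le\rho'}|h(z)|\le e^\omega\quad\mbox{and}\quad\|h\|_K\ge e^{-\omega},\qquad h\in\{D,Q,R\}.
\]
For $\eps\in(0,1)$, let $E$ be the set of points in $|z|\le\rho$ where $\min(|D|,|Q|,|R|)\le e^{-\eps N}$. If $\capa E>0$, then Lemma \ref{lem4.1} yields
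\[
\eps N\le\sum_{h\in\{D,Q,R\}}\int\log\frac{e^\omega}{|h|}\,d\mu_E\le C\omega\log\frac3{\capa E}.
\]
Hence $\capa E\to0$. On the rest of $|z|\le\rho$, the identity
\[
f-\pi_{m,n}=z^{m+n+1}\frac R{DQ}
\]
shows that $|f-\pi_{m,n}|^{1/(m+n)}=|z|+O(\eps)+o(1)$ uniformly. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

The results on doublets rest on one more deterministic lemma.

\begin{lemma}\label{lem4.5}
Assume the hypotheses of Lemma \ref{lem4.4} with $c_0$ sufficiently small, and let $1/2\le m/n\le2$.\\
\textup{(i)} There is a pairing with at least $\min(m,n)-C\sqrt{kn}$ pairs, each of length at most $C(\sqrt{k/n}+|m-n|/n)$.\\
\textup{(ii)} Every pairing has at most $CN/\log(N/k)$ pairs of length less than $\exp(-Ck\log(N/k))$.
\end{lemma}

\begin{proof}
(i) List the zeros of $Q$ and of $P$ as in Lemma \ref{lem4.2}, in order of increasing argument. By \eqref{4.1}, the $s$-th arguments in the two lists are within $C\sqrt{k/n}$ of $2\pi s/n$ and $2\pi s/m$ respectively. Match the $s$-th entries for $s\le\min(m,n)$. Then discard each pair that has a member with $1-\rho_s>\sqrt{k/n}$. By \eqref{4.1}, at most $C\sqrt{kn}$ pairs are discarded. The remaining pairs lie in $\C\setminus\{0\}$ and have the required length.

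(ii) Put $\eta=(k/N)\log(N/k)$. For small $c_0$ we have $k/N\le\eta\le1/4$. By \eqref{4.1}, at most $Ck/\eta=CN/\log(N/k)$ pairs have a member outside the annulus $1-\eta\le|z|\le2$. Consider any $k$ pairs $(\zeta_s,\zeta_s')$ of the pairing that lie in this annulus, and let $\Delta$ be their largest length. It suffices to prove that $\Delta\ge\exp(-Ck\log(N/k))$.

Put $S=\prod(z-\zeta_s)$ and $\tilde S=\prod(z-\zeta_s')$. Then $X=Q/S$ is a polynomial of degree at most $n-k$ with $\|X\|\ge3^{-k}$, and $V/\tilde S$ is a polynomial of degree at most $m+d-k$. By \eqref{4.10},
\[
XF-\frac V{\tilde S}=V\left(\frac1S-\frac1{\tilde S}\right)+O(z^{m+n+1}).
\]
Replacing the factors one at a time, we get $|1/S-1/\tilde S|\le k\Delta\eta^{-k-1}$ in $|z|\le1-2\eta$. We use Cauchy's estimate in this disk, together with \eqref{4.4} for $(a,b)=(m+d-k,n-k)$. Since $a+b+k\le m+n$, this gives
\[
3^{-k}e^{-13k}\le(1-2\eta)^{-N}e^k\,k\Delta\,\eta^{-k-1}.
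\]
Thus $\log(1/\Delta)\le C(\eta N+k\log(1/\eta))\le Ck\log(N/k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.4}]
On the event \eqref{4.13}, apply Lemma \ref{lem4.5} with $k=\lceil\eta N\rceil$. Let $n\to\infty$ and then $\eta\to0$. Both assertions follow, because $\sqrt\eta$, $\eta\log(1/\eta)$ and $1/\log(1/\eta)$ all tend to zero.
\end{proof}

\subsection{Proofs for Section 3}

Condition \eqref{3.1} implies Assumption 1, by Markov's inequality and the Borel--Cantelli lemma. We now take $k=\lceil N^{2/3}\log N\rceil$. By Markov's inequality, \eqref{4.3} fails with probability at most $CN^{p+1}e^{-t\lambda/100}$. Since $\lambda\ge\log^3N$, Lemma \ref{lem4.3} gives, for large $N$,
\begin{align}\label{4.15}
\P\left(F\mbox{ is not }(N,k)\mbox{-regular}\right)\le C\exp(-c\log^2N).
\end{align}
In particular, $F$ is almost surely $(N,k)$-regular for all large $N$.

\begin{proof}[Proof of Theorem \ref{thm3.1}]
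The ratio $\kappa=k/\min(m,n)$ is comparable to $\eps_{m,n}$. If $\kappa>c_0$ or $N$ is bounded, then \eqref{3.2} holds trivially with a large $C$. Otherwise it follows from \eqref{4.12} and \eqref{4.15}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3.2}]
Take expectations in \eqref{3.2} with $m=n$, where $\eps_{n,n}=O(n^{-1/3}\log n)$. Both left hand sides are at most $1$, so the exceptional event contributes $O(\exp(-c\log^2n))$. The number of poles outside the annulus is at most $n(1-\nu_{n,n}(\cA_r(0,2\pi)))$, and likewise for the zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.3}]
By \eqref{4.15}, Lemma \ref{lem4.5} applies almost surely for all large $n$. Substituting $k=\lceil N^{2/3}\log N\rceil$ and $N=2n+O(1)$ gives both assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} G. A. Baker, Jr. and P. Graves-Morris, Pad\'e Approximants, 2nd ed., Cambridge Univ. Press, 1996.

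\bibitem{Ba1} P. Barone, On the distribution of poles of Pad\'e approximants to the $Z$-transform of complex Gaussian white noise, J. Approx. Theory 132 (2005), 224--240.

\bibitem{Ba2} P. Barone, On the universality of the distribution of the generalized eigenvalues of a pencil of Hankel random matrices, Random Matrices Theory Appl. 2 (2013).

\bibitem{BP} D. Bessis and L. Perotti, Universal analytic properties of noise. Introducing the $J$-matrix formalism, arXiv:0807.3101.

\bibitem{BSS} H.-P. Blatt, E. B. Saff and M. Simkani, Jentzsch--Szeg\H{o} type theorems for the zeros of best approximants, J. London Math. Soc. 38 (1988), 307--316.

\bibitem{DV} S. Dostoglou and P. Valettas, On the clustering of Pad\'e zeros and poles of random power series, arXiv:2401.11532.

\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, On the distribution of roots of polynomials, Ann. of Math. 51 (1950), 105--119.

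\bibitem{Fr} M. Froissart, Approximation de Pad\'e: application \`a la physique des particules \'el\'ementaires, RCP 25, vol. 9, CNRS, Strasbourg, 1969, 1--13.

\bibitem{Ga} T. Ganelius, Sequences of analytic functions and their zeros, Ark. Mat. 3 (1954), 1--50.

\bibitem{GP} J. Gilewicz and M. Pindor, Pad\'e approximants and noise: a case of geometric series, J. Comput. Appl. Math. 87 (1997), 199--214.

\bibitem{Ha} W. K. Hayman, The local growth of power series: a survey of the Wiman--Valiron method, Canad. Math. Bull. 17 (1974), 317--358.

\bibitem{IZ} I. Ibragimov and D. Zaporozhets, On distribution of zeros of random polynomials in complex plane, in: Prokhorov and Contemporary Probability Theory, Springer, 2013, 303--323.

\bibitem{KS} S. Kochen and C. Stone, A note on the Borel--Cantelli lemma, Illinois J. Math. 8 (1964), 248--251.

\bibitem{Lu} D. S. Lubinsky, Divergence of complex rational approximations, Pacific J. Math. 108 (1983), 141--153.

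\bibitem{PW} L. Perotti and M. Wojtylak, Matrix methods for Pad\'e approximation: numerical calculation of poles, zeros and residues, arXiv:1712.01155.

\bibitem{Po} Ch. Pommerenke, Pad\'e approximants and convergence in capacity, J. Math. Anal. Appl. 41 (1973), 775--780.

\bibitem{Pr} I. E. Pritsker, Zero distribution of random polynomials, J. Anal. Math. 134 (2018), 719--745.

\bibitem{Ra} T. Ransford, Potential Theory in the Complex Plane, Cambridge Univ. Press, 1995.

\bibitem{St} H. Stahl, The convergence of Pad\'e approximants to functions with branch points, J. Approx. Theory 91 (1997), 139--204.

\end{thebibliography}

\end{document}
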